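\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[A one-step recursion for stable limits]{A one-step recursion for stable limits of regularly varying functions of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stable limit theorem of Mikosch and Wintenberger for regularly varying functions of a Markov chain under a drift condition. The proof computes the effect of one additional summand on the characteristic function. Iterating this gives the stable limit, and Kac's formula turns it into the tail of the sum over a regeneration cycle. No blocks, point processes or randomly indexed limit theorems are needed. We also correct two details of the original statement.
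\end{abstract}

\maketitle

\section{Introduction}

Let $(\Phi_t)$ be a stationary Markov chain, let $f$ map its state space into $\R^d$, and put
\[
X_t=f(\Phi_t),\qquad S_0=0,\qquad S_n=X_1+\cdots+X_n .
\]
Suppose that $(X_t)$ is regularly varying with index $\alpha\in(0,2)$, and choose $(a_n)$ with $n\,\P(|X|>a_n)\to1$, where $X=X_0$. Mikosch and Wintenberger \cite[Theorem~4.1]{MW14} showed that, under a drift condition, $a_n^{-1}S_n$ has an $\alpha$-stable limit described by their \emph{cluster index}, and that the sums over regeneration cycles are regularly varying.

Their proof verifies the conditions of a general theorem of Bartkiewicz et al.\ \cite{BJMW}, which replaces $S_n$ by a sum of independent blocks. The later treatments \cite{MW16,MMW,FMP} also pass through independent blocks. This note shows that one can leave that step out. For $\chi(y)=\exp(iv'y/a_n)$ and $m$ a power of $\log n$ we prove
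\begin{equation}\label{eq:intro}
n\,\E\big[\chi(X_0+S_m)-\chi(S_m)\big]\to\psi(v)
\end{equation}
with an explicit $\psi$. Both parts of the theorem follow from \eqref{eq:intro}. First, the numbers $\varphi_k=\E\chi(S_k)$ satisfy
\[
\varphi_{k+1}=\big(1+\psi(v)/n\big)\varphi_k+o(1/n),\qquad k\ge 2m,
\]
so that $\varphi_n\to e^{\psi(v)}$. Second, Kac's formula identifies the expectation in \eqref{eq:intro}, up to a constant factor and a negligible error, with $\E\chi(S(1))-1$, where $S(1)$ is the sum over one cycle.

Section~\ref{sec:prel} lists the assumptions and the textbook facts that we use. No result of \cite{MW14} and no limit theorem for dependent sums is among them. Section~\ref{sec:cluster} shows that the cluster index exists. Section~\ref{sec:main} states the theorem and discusses earlier work. The examples in Section~\ref{sec:ex} explain the two corrections. The theorem is proved in Section~\ref{sec:proof}.

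\section{Preliminaries}\label{sec:prel}

The letter $c$ denotes constants that do not depend on $n$, on time indices or on $\varepsilon$. We write $\E[Y;B]=\E[Y\ind_B]$.

\subsection{Regular variation}
We use regular variation of a sequence in the equivalent form due to Basrak and Segers \cite{BS}.

\smallskip\noindent
\emph{Condition} $\mathbf{(RV_\alpha)}$: For each $k\ge0$, the law of $x^{-1}(X_0,\dots,X_k)$ given $|X_0|>x$ converges weakly, as $x\to\infty$, to that of $R\,(\Theta_0,\dots,\Theta_k)$. Here $|\Theta_0|=1$, $\P(R>r)=r^{-\alpha}$ for $r\ge1$, and $R$ is independent of the \emph{spectral tail process} $(\Theta_t)$.
\smallskip

Write $Z_k=\Theta_1+\cdots+\Theta_k$ and $\rho(dr)=\alpha r^{-\alpha-1}dr$. Applying the condition at the level $\varepsilon x$ gives
\begin{equation}\label{eq:tail}
\frac{\E[g(X_0/x,S_k/x);\,|X_0|>\varepsilon x]}{\P(|X|>x)}\to
\E\int_\varepsilon^\infty g(r\Theta_0,rZ_k)\,\rho(dr)
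\end{equation}
for every bounded $g$ that is continuous almost everywhere for the limit measure. Moreover $a_n=n^{1/\alpha+o(1)}$, and by Karamata's theorem \cite{BGT},
\begin{equation}\label{eq:kar}
\begin{aligned}
n\,\E[|X/a_n|^q;\,|X|\le\varepsilon a_n]&\to\alpha\varepsilon^{q-\alpha}/(q-\alpha),&& q>\alpha,\\
n\,\E[|X/a_n|^q;\,|X|>\varepsilon a_n]&\to\alpha\varepsilon^{q-\alpha}/(\alpha-q),&& 0\le q<\alpha.
\end{aligned}
\end{equation}

\subsection{The drift condition}\label{sec:drift}
The chain is irreducible and aperiodic, with stationary law $\pi$.

\smallskip\noindent
\emph{Condition} $\mathbf{(DC}_p\mathbf)$: For some $\beta\in(0,1)$, $K>0$ and a function $V$ with $c_1|x|^p\le V(x)\le c_2|x|^p$, $c_1>0$, we have
\[
\E[V(X_1)\mid\Phi_0=y]\le\beta V(f(y))+K\quad\text{for all }y.
\]

We always take $(\alpha-1)\vee0<p<\alpha$. Iteration yields
\begin{equation}\label{eq:drift}
\E[|X_t|^p\mid\Phi_0]\le c\,(\beta^t|X_0|^p+1),\qquad t\ge1 .
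\end{equation}
If $p>1$, Jensen's inequality gives \eqref{eq:drift} with $(p,\beta)$ replaced by $(1,\beta^{1/p})$. In using \eqref{eq:drift} we may therefore assume that
\[
0<p\le1,\qquad p<\alpha<1+p .
\]

We keep the standing assumption of \cite[Section~2.2]{MW14} that the drift leads to a small set. There it takes the form that $\{V\circ f\le M\}$ is small for some $M>0$ and $K$ can be replaced by $K\ind_A(y)$ for an atom $A$. It is also enough that $\{V\circ f\le M\}$ be small for some $M>K/(1-\beta)$. In either case $1+V\circ f/M$ satisfies the geometric drift condition of \cite[Theorem~15.0.1]{MT}. Thus the law of $\Phi_j$ given $\Phi_0=y$ is within $c\gamma^j(1+V(f(y)))$ of $\pi$ in total variation, for some $\gamma<1$. Consequently
\begin{equation}\label{eq:mix}
|\E[W_1W_2]-\E W_1\,\E W_2|\le c\,\gamma^j
\end{equation}
whenever $|W_1|,|W_2|\le2$, $W_1$ is a function of $(\Phi_s)_{s\le t}$ and $W_2$ is a function of $(\Phi_s)_{s\ge t+j}$. The proof in \cite{MW14} relies on the same geometric mixing. Below, the drift and small set assumptions enter only through \eqref{eq:drift} and \eqref{eq:mix}.

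An atom is needed only to speak of cycles. Let $A$ be an atom with $\pi(A)>0$, let $\E_A=\E[\,\cdot\mid\Phi_0\in A]$, and let $\tau=\min\{t\ge1:\Phi_t\in A\}$. The sums $S(1),S(2),\dots$ over the cycles between successive visits to $A$ are iid, with the law of $S_\tau$ given $\Phi_0\in A$. \emph{Kac's formula} states that $\E_A\tau=1/\pi(A)$ and that, for bounded measurable $G$,
\begin{equation}\label{eq:kac}
\E_A\sum_{t=1}^{\tau}G(\Phi_t,\Phi_{t+1},\dots)=\E_A\tau\cdot\E\,G(\Phi_0,\Phi_1,\dots).
\end{equation}
For $G$ depending on the first coordinate only, this is \cite[Theorem~10.0.1]{MT}. The general case follows from the Markov property at time $t$.

\subsection{Stable laws}
Let $\kappa(r)=0$, $\sin r$ or $r$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Put $C_\alpha=(1-\alpha)/(\Gamma(2-\alpha)\cos(\pi\alpha/2))$, with $C_1=2/\pi$. For real $y$ we have the classical integral
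\begin{align*}
J(y)&:=\int_0^\infty\big(e^{iry}-1-iy\kappa(r)\big)\rho(dr)\\
&\phantom{:}=\begin{cases}
-C_\alpha^{-1}|y|^\alpha\big(1-i\operatorname{sign}(y)\tan(\pi\alpha/2)\big),&\alpha\ne1,\\
-C_1^{-1}|y|-iy\log|y|,&\alpha=1.
\end{cases}
\end{align*}
A law on $\R^d$ is \emph{strictly $\alpha$-stable} (possibly degenerate) if its log-characteristic function satisfies $\psi(uv)=u^\alpha\psi(v)$ for $u>0$. In that case there are a unique finite \emph{spectral measure} $\Gamma_\alpha$ on the unit sphere $\Sp$ and a unique \emph{shift} $\mu\in\R^d$ with
\begin{equation}\label{eq:rep}
\psi(v)=C_\alpha\int_{\Sp}J(v's)\,\Gamma_\alpha(ds)+iv'\mu .
\end{equation}
Furthermore $\mu=0$ if $\alpha\ne1$, and $\int s\,\Gamma_\alpha(ds)=0$ if $\alpha=1$; see \cite[Theorems~2.3.1 and~2.4.1]{ST}. By the definition of $J$, the L\'evy measure is $C_\alpha\,\rho\otimes\Gamma_\alpha$ in polar coordinates.

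\section{The cluster index}\label{sec:cluster}

For $\theta\in\Sp$, the cluster index of \cite{MW14} is
\[
b(\theta)=\lim_{k\to\infty}\big(b_{k+1}(\theta)-b_k(\theta)\big),
\qquad
b_k(\theta)=\lim_{x\to\infty}\frac{\P(\theta'S_k>x)}{\P(|X|>x)} .
\]
The formula below is Theorem~3.2 of \cite{MW14} for $\alpha<2$. We prove it directly, without the time-change formula for $(\Theta_t)$.

\begin{lemma}\label{lem:b}
Assume $\mathbf{(RV_\alpha)}$ and \eqref{eq:drift}. Then $T=\sum_{t\ge1}|\Theta_t|$ satisfies $\E T^p<\infty$. The limits above exist and, with $Z=\sum_{t\ge1}\Theta_t$,
\[
b(\theta)=\E\big[(\theta'(\Theta_0+Z))_+^\alpha-(\theta'Z)_+^\alpha\big].
\]
\end{lemma}

\begin{proof}
By weak convergence and \eqref{eq:drift},
\[
\E|\Theta_t|^p\le\liminf_{x\to\infty}\E\big[|X_t|^p/|X_0|^p\bigm||X_0|>x\big]\le c\beta^t .
\]
Since $p\le1$, summing over $t$ gives $\E T^p<\infty$.

Clearly $b_0=0$. Suppose that $b_k(\theta)$ exists and is finite. By stationarity,
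\[
\P(\theta'S_{k+1}>x)-\P(\theta'S_k>x)=\E\big[\ind_{\{\theta'(X_0+S_k)>x\}}-\ind_{\{\theta'S_k>x\}}\big].
\]
Divide by $\P(|X|>x)$ and let $x\to\infty$. On $\{|X_0|\le\varepsilon x\}$ the integrand vanishes unless $(1-\varepsilon)x<\theta'S_k\le(1+\varepsilon)x$. This event therefore contributes at most $b_k(\theta)((1-\varepsilon)^{-\alpha}-(1+\varepsilon)^{-\alpha})$ in absolute value. By \eqref{eq:tail}, which applies because $\rho$ has no atoms, its complement contributes
\[
\E\big[(\theta'(\Theta_0+Z_k))_+^\alpha\wedge\varepsilon^{-\alpha}-(\theta'Z_k)_+^\alpha\wedge\varepsilon^{-\alpha}\big].
\]
The last integrand is bounded in absolute value by $c(1+T)^{(\alpha-1)\vee0}\le c(1+T^p)$. Letting $\varepsilon\to0$, we see that $b_{k+1}(\theta)$ exists, is finite, and satisfies
\[
b_{k+1}(\theta)-b_k(\theta)=\E\big[(\theta'(\Theta_0+Z_k))_+^\alpha-(\theta'Z_k)_+^\alpha\big].
\]
The same bound allows us to let $k\to\infty$.
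\end{proof}

\section{Limit theory for functions of Markov chains}\label{sec:main}

\subsection{Stable limit theory}

\begin{theorem}\label{main}
Let $X_t=f(\Phi_t)$ for a chain as in Section~\ref{sec:drift}, and assume:
\begin{itemize}
\item $\mathbf{(RV_\alpha)}$ with $\alpha\in(0,2)$, where $\E X=0$ if $\alpha>1$ and the law of $X$ is symmetric if $\alpha=1$;
\item $\mathbf{(DC}_p\mathbf)$ with $(\alpha-1)\vee0<p<\alpha$.
\end{itemize}
\begin{enumerate}
\item The sums $a_n^{-1}S_n$ converge in distribution to a strictly $\alpha$-stable vector $\xi_\alpha$ with log-characteristic function
\begin{equation}\label{eq:psi}
\psi(v)=\E\big[J(v'(\Theta_0+Z))-J(v'Z)\big].
\end{equation}
Its spectral measure satisfies
\begin{equation}\label{eq:b}
b(\theta)=C_\alpha\int_{\Sp}(\theta's)_+^\alpha\,\Gamma_\alpha(ds),\qquad\theta\in\Sp .
\end{equation}
If $b\equiv0$, then $\xi_\alpha$ equals its shift $\mu$ a.s. If $\alpha\ne1$, or if the sequences $(X_t)$ and $(-X_t)$ have the same law, then $\mu=0$ and $b$ determines the law of $\xi_\alpha$.
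\item For every atom $A$ with $\pi(A)>0$ and every $u>0$, as $x\to\infty$,
\begin{equation}\label{eq:cycle}
\frac{\P(|S(1)|>ux,\ S(1)/|S(1)|\in\cdot)}{\P(|X|>x)}
\stackrel{w}{\to}\E_A\tau\cdot C_\alpha\,u^{-\alpha}\,\Gamma_\alpha(\cdot).
\end{equation}
In particular, if $b\not\equiv0$, the cycle sums are regularly varying with index $\alpha$ and spectral measure $\Gamma_\alpha/\Gamma_\alpha(\Sp)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem~4.1 of \cite{MW14} (we refer to the arXiv version), under the same hypotheses and with two necessary corrections.

(a) In \cite{MW14} the spectral measure of $S(1)$ is said to be proportional to $b(s)\,\P(\Theta_0\in ds)$. This fails even for iid sequences; see Section~\ref{ex:iid}. Part (2) gives the correct measure, together with the tail constant.

(b) For $\alpha=1$, \cite{MW14} assumes that $X$ is symmetric, and concludes that $\xi_\alpha$ is centered and vanishes if $b\equiv0$. If symmetry refers to the whole sequence, part (1) contains these conclusions. If it refers only to the marginal law, then convergence, strict stability, \eqref{eq:b} and part (2) still hold, but the limit can be a non-zero constant; see Section~\ref{ex:one}.
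\end{remark}

\subsection{A discussion of related results and methods}
Davis and Hsing \cite{DH} obtain stable limits from the convergence of point processes. For $\alpha\ge1$ this requires a separate argument for the small summands. A second approach, due to Jakubowski and Kobus \cite{JK} and Jakubowski \cite{J93,J97}, compares $S_{k+1}$ with $S_k$. Bartkiewicz et al.\ \cite{BJMW} carry it out with characteristic functions in three stages. They factorize over blocks, telescope inside a block, and apply the iid stable limit theorem to copies of $S_k$ for each fixed $k$. The proof in \cite{MW14} justifies the factorization by big and small blocks. It then reaches the cycle sums through a renewal argument and a maximal inequality.

The closest recent proof we know is that of Matsui, Mikosch and Wintenberger \cite{MMW}; see also the monograph \cite{MW24}. It has the same three stages and excludes $\alpha=1$. In other respects it is more general, since it treats non-Markov sequences and joint limits with maxima. The block factorization is an assumption in \cite{MMW}; Frederiksen et al.\ \cite{FMP} derive it from strong mixing.

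We owe several ideas to this work. The increments $\varphi_{k+1}-\varphi_k$ and their control by an expectation like \eqref{eq:far} come from \cite{BJMW}. Bounding that expectation by the drift condition comes from \cite{MW14}. Integral forms of \eqref{eq:psi} appear in \cite{MW14,MW16}, and Kac's formula is used in a similar setting in \cite{KSW}. Replacing blocks by an equation for the characteristic function is in the spirit of Tikhomirov \cite{Ti} and of Heinrich's factorization \cite{He}. The factor $1+\psi(v)/n$ plays the part of the dominant eigenvalue in the spectral method; see Mirek \cite{Mi}.

What we add are the two short deductions from \eqref{eq:intro}. The recursion runs over the whole sample and replaces the three stages above. The exact identity \eqref{eq:exact} replaces the renewal argument.

\section{Examples}\label{sec:ex}

These examples justify the two corrections. They are not used in the proof.

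\subsection{An iid sequence}\label{ex:iid}
Let $\Phi_t=X_t$ be iid, real and regularly varying, with $\alpha<1$ and $\P(\Theta_0=1)=2/3$. The whole state space is an atom, and all assumptions hold. Cycles have length one, so the spectral measure of $S(1)$ gives mass $2/3$ to $1$. Since $b(1)=2/3$ and $b(-1)=1/3$, the formula of \cite{MW14} would give $4/5$.

\subsection{A symmetric marginal law with $\alpha=1$}\label{ex:one}
Let $R$ have density $y^{-2}$ on $[1,\infty)$. Let $U$ be independent of $R$, with density $y^{-2}/3$ on $[1/3,2/3)$ and $y^{-2}$ on $[2/3,1)$. From $0$ the process stays at $0$ with probability $1/2$. Otherwise it takes the successive values
\[
R,\quad-2R/3,\quad-R/3,\quad U,\quad0,
\]
with a fresh copy of $(R,U)$. Let $\Phi_t$ record $X_t$ and the position in this excursion.

The whole state space is small, and $\mathbf{(DC}_p\mathbf)$ holds for $p<1$ with $V(x)=|x|^p$ and $\beta=(2/3)^p$. The densities of $R$ and $U$ have the same sum as those of $2R/3$ and $R/3$, so $X$ is symmetric. Condition $\mathbf{(RV_1)}$ holds with $a_n=n/3$. The pair $(\Theta_0,Z)$ equals $(1,-1)$, $(-1,-1/2)$, $(-1,0)$ with probabilities $1/2$, $1/3$, $1/6$, whence $b\equiv0$. However, a cycle has mean length $3$ and mean sum $\E U/2$. By the law of large numbers, $a_n^{-1}S_n\to\E U/2>0$ a.s.

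\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $v\in\R^d$; constants may now depend on $v$. Suppressing $n$ in the notation, put
\[
\chi(y)=e^{iv'y/a_n},\qquad H=\chi(X_0)-1,\qquad \ell=\lceil\log^2n\rceil,\qquad m=\ell^2 .
\]

\subsection{The effect of one summand}
For $0<q\le1$ we have $|\chi(y)-1|\le c\,(|y/a_n|^q\wedge1)$. Choosing such a $q$ in $(\alpha-p,\alpha)$ gives
\begin{equation}\label{eq:small}
m\,a_n^{-p}\,\E|H|\le c\,m\,a_n^{-p-q}=o(1/n).
\end{equation}
Choosing $q=p$ and using \eqref{eq:drift}, we get for $0\le j\le k\le2m$
\[
\E\big[|\chi(S_k)-\chi(S_j)|\bigm|\Phi_0\big]
\le c\,a_n^{-p}\sum_{t=j+1}^k\E[|X_t|^p\mid\Phi_0]
\le c\,\beta^j|X_0/a_n|^p+c\,m\,a_n^{-p}.
\]
Multiply by $n|H|$ and integrate. The last term gives $o(1)$ by \eqref{eq:small}. For the first term use $|H|\le c\,(|X_0/a_n|\wedge1)$ and \eqref{eq:kar} with the exponents $p<\alpha<1+p$. Uniformly in $j$ and $k$, this yields
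\begin{align}
n\,\E\big[|H|\,|\chi(S_k)-\chi(S_j)|\big]&\le c\,\beta^j+o(1),\label{eq:far}\\
n\,\E\big[|H|\,|\chi(S_k)-1|;\ |X_0|\le\varepsilon a_n\big]&\le c\,\varepsilon^{1+p-\alpha}+o(1).\label{eq:near}
\end{align}

\begin{lemma}\label{lem:key}
The function $\psi$ in \eqref{eq:psi} is well defined and continuous, and
\[
n\,\E[H\chi(S_m)]\to\psi(v).
\]
\end{lemma}

\begin{proof}
By the definition of $J$,
\begin{equation}\label{eq:split}
J(v'(\Theta_0+Z))-J(v'Z)=J(v'\Theta_0)+\int_0^\infty(e^{irv'\Theta_0}-1)(e^{irv'Z}-1)\,\rho(dr).
\end{equation}
The integrand is bounded by $c\,(r\wedge1)\,r^p\,T^p$, locally uniformly in $v$, and the same holds with $Z_k$ in place of $Z$. This bound is $\rho\otimes\P$-integrable, so $\psi$ is well defined and continuous. We now match the two terms on the right of \eqref{eq:split} with those of
\[
\E[H\chi(S_m)]=\E H+\E[H(\chi(S_m)-1)].
\]

The first term involves only the marginal law. The centering assumptions give $\E H=\E g(v'X/a_n)$, where $g(y)$ is $e^{iy}-1$, $\cos y-1$ or $e^{iy}-1-iy$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. In each case $|g(y)|\le c\,(|y|^{q_1}\wedge|y|^{q_2})$ for some $0\le q_1<\alpha<q_2$. Apply \eqref{eq:tail} on $\{\varepsilon<|X|/a_n\le1/\varepsilon\}$ and \eqref{eq:kar} on its complement, and let $\varepsilon\to0$. We obtain
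\[
n\,\E H\to\E\int_0^\infty g(rv'\Theta_0)\,\rho(dr)=\E J(v'\Theta_0).
\]
For $\alpha=1$ the equality holds because $\Theta_0$ is symmetric and $\operatorname{Im}J$ is odd.

For the second term fix $k$ and $\varepsilon$. By \eqref{eq:far} and \eqref{eq:near}, $n\,\E[H(\chi(S_m)-1)]$ differs by at most $c\beta^k+c\varepsilon^{1+p-\alpha}+o(1)$ from the left side of
\[
n\,\E\big[H(\chi(S_k)-1);\,|X_0|>\varepsilon a_n\big]
\to\E\int_\varepsilon^\infty(e^{irv'\Theta_0}-1)(e^{irv'Z_k}-1)\,\rho(dr).
\]
This convergence is a case of \eqref{eq:tail}. Let $k\to\infty$ and $\varepsilon\to0$, using dominated convergence.
\end{proof}

\subsection{Proof of part (1)}
\subsubsection*{The recursion}
Let $\varphi_k=\E\chi(S_k)$. For $k\ge2m$, stationarity gives $\varphi_{k-2m}=\E\chi(S_k-S_{2m})$, and hence
\begin{equation}\label{eq:slow}
|\varphi_k-\varphi_{k-2m}|\le\E|\chi(S_{2m})-1|\le c\,m\,a_n^{-p}\to0 .
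\end{equation}
In particular $\varphi_{2m}\to1$. Stationarity also gives $\varphi_{k+1}=\E\chi(X_0+S_k)$. Therefore, uniformly in $k\ge2m$,
\begin{align*}
\varphi_{k+1}-\varphi_k
&=\E[H\chi(S_{2m})\,\chi(S_k-S_{2m})]\\
&=\E[H\chi(S_m)\,\chi(S_k-S_{2m})]+o(1/n)&&\text{by \eqref{eq:far}}\\
&=\E[H\chi(S_m)]\,\varphi_{k-2m}+o(1/n)&&\text{by \eqref{eq:mix}}\\
&=n^{-1}\psi(v)\,\varphi_k+o(1/n)&&\text{by Lemma~\ref{lem:key} and \eqref{eq:slow}.}
\end{align*}
Since $|1+\psi(v)/n|^j\le e^{|\psi(v)|}$ for $0\le j\le n$, iteration gives
\[
\varphi_n=\big(1+\psi(v)/n\big)^{n-2m}\varphi_{2m}+o(1)\to e^{\psi(v)} .
\]
By L\'evy's continuity theorem, $a_n^{-1}S_n$ converges in distribution to a vector $\xi_\alpha$ with log-characteristic function $\psi$.

\subsubsection*{Identification of the limit}
Let $\tilde b(\theta)$ denote the right side of \eqref{eq:b}.

If $\alpha\ne1$, then $J(y)=J(1)y_+^\alpha+J(-1)(-y)_+^\alpha$. So $\psi$ is homogeneous of order $\alpha$, and $\xi_\alpha$ is strictly stable with $\mu=0$. Lemma~\ref{lem:b} and \eqref{eq:rep} give
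\[
J(1)\,b(\theta)+J(-1)\,b(-\theta)=\psi(\theta)=J(1)\,\tilde b(\theta)+J(-1)\,\tilde b(-\theta).
\]
Thus $b$ determines $\psi$. As $J(1)$ and $J(-1)$ are linearly independent over $\R$, we also get $b=\tilde b$.

If $\alpha=1$, then $J(uy)=uJ(y)-iuy\log u$ for $u>0$, and $\E\Theta_0=0$. So $\xi_1$ is again strictly stable. Taking real parts in \eqref{eq:psi} and \eqref{eq:rep} gives $b(\theta)+b(-\theta)=\tilde b(\theta)+\tilde b(-\theta)$. Both functions are even, because
\[
b(\theta)-b(-\theta)=\E\,\theta'\Theta_0=0,\qquad
\tilde b(\theta)-\tilde b(-\theta)=C_1\int\theta's\,\Gamma_1(ds)=0 .
\]
Hence $b=\tilde b$. If the whole sequence is symmetric, so is $\xi_1$. Then $\mu=0$ by uniqueness in \eqref{eq:rep}, and $\psi(\theta)=\operatorname{Re}\psi(\theta)=-\pi b(\theta)$.

For every $\alpha$, \eqref{eq:b} shows that $b\equiv0$ if and only if $\Gamma_\alpha=0$, and then $\xi_\alpha=\mu$ a.s.\qed

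\subsection{Proof of part (2)}
Let $\sigma=\min\{t\ge0:\Phi_t\in A\}$, and apply Kac's formula \eqref{eq:kac} to
\[
G(\Phi_0,\Phi_1,\dots)=\chi(X_0+S_\sigma)-\chi(S_\sigma)=H\chi(S_\sigma).
\]
For $1\le t\le\tau$ we have $G(\Phi_t,\Phi_{t+1},\dots)=\chi(S_\tau-S_{t-1})-\chi(S_\tau-S_t)$. The sum over the cycle telescopes to $\chi(S_\tau)-1$, and therefore
\begin{equation}\label{eq:exact}
\E\chi(S(1))-1=\E_A\tau\cdot\E[H\chi(S_\sigma)] .
\end{equation}

We next replace $\sigma$ by $m$. If $\sigma>m$, the chain is outside $A$ at the times $\ell,2\ell,\dots,\ell^2$. Repeated use of \eqref{eq:mix} gives
\[
\P(\sigma>m)\le(1-\pi(A))^\ell+c\,\ell\gamma^\ell=o(1/n).
\]
If $\sigma\le m$, then $|\chi(S_m)-\chi(S_\sigma)|\le c\,a_n^{-p}\sum_{t=1}^m|X_{\sigma+t}|^p$. Since $A$ is an atom, the strong Markov property shows that this sum is independent of $X_0$, with mean $\sum_{t=1}^m\E_A|X_t|^p\le m\,\E|X|^p/\pi(A)$. By \eqref{eq:small},
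\[
\big|\E[H\chi(S_\sigma)]-\E[H\chi(S_m)]\big|\le4\,\P(\sigma>m)+c\,m\,a_n^{-p}\,\E|H|=o(1/n).
\]
Lemma~\ref{lem:key} and \eqref{eq:exact} now yield
\[
n\,\big(\E e^{iv'S(1)/a_n}-1\big)\to\E_A\tau\cdot\psi(v),\qquad v\in\R^d .
\]

The left side is the log-characteristic function of a compound Poisson law whose L\'evy measure is $n\,\P(S(1)/a_n\in\cdot)$ on $\R^d\setminus\{0\}$. The right side belongs to a stable law with L\'evy measure $\E_A\tau\cdot C_\alpha\,\rho\otimes\Gamma_\alpha$. When infinitely divisible laws converge weakly, their L\'evy measures converge on bounded continuous functions vanishing near the origin \cite[Theorem~8.7]{Sato}. As $\rho$ has no atoms, this proves \eqref{eq:cycle} along $x=a_n$. For general $x$, take $(a_n)$ non-decreasing and use monotonicity between $a_n\le x<a_{n+1}$. Finally, if $b\not\equiv0$, then $\Gamma_\alpha(\Sp)>0$, and \eqref{eq:cycle} is the asserted regular variation.\qed

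\end{document}
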